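\documentclass[a4paper]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\title{Stabbing Pairwise Intersecting Convex Pseudo-Disks by Nine Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a finite family of pairwise intersecting convex pseudo-disks in the plane. We prove that nine points always suffice to stab it. This applies to the homothets of an arbitrary planar convex body, for which the best earlier bound known to us is 16. We also construct 21 pairwise intersecting convex pseudo-disks that no four points can stab, so Danzer's four-point theorem for disks does not extend to pseudo-disks.

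Finally, we show that maximum clique admits an EPTAS in all pseudo-disk graphs, even if no representation is given. This had been left open already for convex pseudo-disks.
\end{abstract}

\section{Introduction}

Large cliques are hard to find in general graphs, but less so in intersection graphs of disks. For unit disks there is an exact polynomial-time algorithm~\cite{CCJ}. For arbitrary radii, Amb\"uhl and Wagner~\cite{AW} derived a constant-factor approximation from the fact that every clique can be stabbed by a few points. Bonamy et al.~\cite{Bonamy} later obtained an EPTAS from a forbidden induced subgraph; see~\cite{KM,Gao} for more recent work. The known proofs of both structural facts use distances. We ask what remains of them for \emph{pseudo-disks}, that is, when we only know that any two boundaries cross at most twice.

A point set \emph{stabs} a family if every member contains one of its points. Answering a question of Gallai, Danzer~\cite{Danzer} and Stach\'o~\cite{Stacho} proved that four points stab any finite family of pairwise intersecting disks. Har-Peled, Kaplan, Mulzer, Roditty, Seiferth, Sharir, and Willert~\cite{Five} gave a short proof for five points, together with a linear-time algorithm, and Carmi, Katz, and Morin~\cite{CKM} found four points in linear time. For balls in high dimension, see~\cite{ABPR}.

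Much less is known for other shapes. Three points suffice for pairwise intersecting translates of a planar convex body, as shown by Karasev~\cite{Karasev}. For homothets, Gr\"unbaum~\cite{Grunbaum} proved a bound of seven if the body is centrally symmetric. For general bodies, the best bound we know of is 16, due to Kim et al.~\cite{Kim}; see also Dumitrescu and Jiang~\cite{DJ}. For pseudo-disks, Agarwal et al.~\cite{Lenses} showed that some absolute constant suffices. In these planar settings, we know of no lower bound beyond the value four, which already holds for disks~\cite{Grunbaum,Danzer,Five}.

On the algorithmic side, Bonnet, Grelier, and Miltzow~\cite{BGM} extended the EPTAS to homothets of a centrally symmetric convex body. Grelier~\cite{Grelier} obtained partial results towards an EPTAS for convex pseudo-disks and left the problem open.

We prove that nine points stab any finite family of pairwise intersecting convex pseudo-disks (Theorem~\ref{thm:nine}), and hence of homothets of any planar convex body. We show that four points are not always enough for convex pseudo-disks (Theorem~\ref{thm:five}). The exact constant, which thus lies between five and nine, remains undetermined. In contrast to Danzer's theorem, the forbidden subgraph behind the EPTAS does survive, even without convexity. This gives an EPTAS for all pseudo-disk graphs (Theorem~\ref{thm:eptas}).

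\section{The Geometry of Pairwise Intersecting Pseudo-Disks}

A family of \emph{pseudo-disks} consists of compact regions bounded by simple closed curves. Any two of the curves are disjoint or have exactly two common points, at which they cross. For convex pseudo-disks, we make the usual general position assumption that two members have no common supporting line at such a crossing.

Let $\D$ be a finite family of pairwise intersecting convex pseudo-disks. For a direction $\theta$, put $u_\theta=(\cos\theta,\sin\theta)$, and let $h_M(\theta)=\max_{x\in M}\ip{x}{u_\theta}$ be the support function of $M$. We use two standard facts about distinct $M,N\in\D$. First, $M\setminus N$ is connected. Second, $h_M-h_N$ has no zero if the sets are nested. Otherwise, it has exactly two zeros, given by the two common outer tangents, and it changes sign at both.

We may assume that no two zeros of these differences are antipodal. To achieve this, replace the members by outer parallel bodies of tiny generic radii. A subfamily with empty intersection keeps this property, so the stabbing number does not change.

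\begin{lemma}\label{lem:cross}
Let $M,N$ be convex pseudo-disks. If $a,a'\in M\setminus N$ and $b,b'\in N\setminus M$, then the segments $aa'$ and $bb'$ are disjoint.
\end{lemma}
\begin{proof}
Suppose they meet. The line through $b$ and $b'$ intersects $M$ in a segment that lies between $b$ and $b'$, and hence in $N$. So $a$ and $a'$ are on opposite sides of this line, and $M\setminus N$ is disconnected.
\end{proof}

The next lemma produces stabbing points from a fixed-point theorem, in the spirit of the work of Tardos~\cite{Tardos} and Kaiser~\cite{Kaiser} on $d$-intervals. For intervals, $J<J'$ means that every point of $J$ precedes every point of $J'$.

\begin{lemma}\label{lem:tracks}
Suppose each element $M$ of a finite set $\C$ has three nonempty closed intervals $J_1(M),J_2(M),J_3(M)\subseteq[0,1]$. Suppose also that there are no $M,N\in\C$ and $i\ne k$ with $J_i(M)<J_i(N)$ and $J_k(M)<J_k(N)$. Then there is $y\in[0,1]^3$ such that every $M\in\C$ satisfies $y_i\in J_i(M)$ for some $i$.
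\end{lemma}
\begin{proof}
Let $w_M(y)=\prod_i\dist(y_i,J_i(M))$. If $w_M(y)>0$, let $s_M(y)\in\{\pm1\}^3$ have $i$-th coordinate $+1$ if $J_i(M)$ lies after $y_i$, and $-1$ if it lies before. The map $F(y)=\sum_M w_M(y)s_M(y)$, with the sum taken over the positive weights, is continuous. We have $F_i\ge0$ on the face $y_i=0$ and $F_i\le0$ on the face $y_i=1$. By the Poincar\'e--Miranda theorem, $F(y)=0$ for some $y$.

We claim that all $w_M(y)$ vanish. If not, choose $M$ with probability proportional to $w_M(y)$. The random vector $s=s_M(y)$ has mean zero. Two of any three signs agree, so there are $i\ne k$ with $\Pr[s_i=s_k]>0$. Since $s_i+s_k$ has mean zero, both $s_i=s_k=-1$ and $s_i=s_k=+1$ occur. The two corresponding elements contradict the hypothesis.
\end{proof}

\begin{lemma}\label{lem:wedge}
Let $E$ be a compact convex set, and let $I$ be an open arc of directions of length less than $\pi$. Let $\C$ be a finite family of convex pseudo-disks such that every $M\in\C$ meets $E$ and satisfies $h_M\ge h_E$ outside $I$. Then three points stab $\C$.
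\end{lemma}
\begin{proof}
The supporting halfplanes of $E$ for the two endpoints of $I$ intersect in a wedge. Let $R_t$, for $t\in[0,1]$, be the rays from its apex that sweep the wedge in order. The set $E$ meets $R_0$ and $R_1$, and hence every $R_t$. Let $z(t)$ be the point of $E\cap R_t$ farthest from the apex, and let $S_t$ be the subray of $R_t$ that starts at $z(t)$.

Every $M\in\C$ meets every $S_t$. Indeed, otherwise there is a direction $\theta$ with $h_M(\theta)<\ip{x}{u_\theta}$ for all $x\in S_t$. Taking $x=z(t)$ gives $h_M(\theta)<h_E(\theta)$, so $\theta\in I$. But for $\theta\in I$, the function $\ip{x}{u_\theta}$ tends to $-\infty$ along $R_t$, a contradiction.

It follows that $z(t)\in M$ if and only if $R_t$ meets $M\cap E$. As $M\cap E$ is nonempty, compact, and convex, these values of $t$ form a nonempty closed interval.

Cut off $S_0$ and $S_1$ beyond all members of $\C$. We consider three tracks, each parametrized by $[0,1]$:
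\begin{enumerate}
\item the segment $S_0$, traversed towards $z(0)$;
\item the points $z(t)$, for increasing $t$;
\item the segment $S_1$, traversed away from $z(1)$.
\end{enumerate}
Each member meets each track in a nonempty closed interval. By Lemma~\ref{lem:tracks}, it suffices to show that no member $M$ precedes a member $N$ on two tracks.

Suppose this happens on tracks 1 and 3. Then $M$ is farther from the apex than $N$ on $S_0$, and closer on $S_1$. A segment of $M$ and a segment of $N$ that connect $S_0$ to $S_1$ must meet, contrary to Lemma~\ref{lem:cross}.

Suppose it happens on tracks 1 and 2. Choose $a\in M\cap S_0$, $b\in N\cap S_0$, $a'=z(t)\in M$, and $b'=z(t')\in N$. Then $a$ is farther from the apex than $b$, and $t<t'$. Also $t>0$, because $z(0)\notin M$. The segment $bb'$ meets $R_t$ in a point of $N$. This point lies beyond $z(t)$, since $N$ is convex, meets $S_t$, and avoids $z(t)$. So between $R_0$ and $R_t$, the segment $aa'$ starts beyond $bb'$ and ends before it. Again, this contradicts Lemma~\ref{lem:cross}. The case of tracks 2 and 3 is symmetric.
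\end{proof}

Next, we need a set $E$ to which Lemma~\ref{lem:wedge} applies. For disks, one can take the smallest disk that meets all members, an object also used in~\cite{CKM}. Pseudo-disks have no radius, so we construct a substitute in the space of lines. We rely on the extension theorem of Snoeyink and Hershberger.

\begin{lemma}[\cite{SH}]\label{lem:SH}
Let $\Gamma$ be a finite family of simple closed curves on the sphere, any two of which have at most two common points and cross at each of them. Given three points that do not lie on a single curve of $\Gamma$, one can add a curve through these points so that the family keeps this property.
\end{lemma}

\begin{lemma}\label{lem:core}
There are a compact convex set $E$ that meets every member of $\D$, and three directions that cut the circle into open arcs of length less than $\pi$, with the following property. For every $M\in\D$, we have $h_M\ge h_E$ outside one of the three arcs.
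\end{lemma}
\begin{proof}
Let $g=\min_{M\in\D}h_M$. Since the members intersect pairwise,
\begin{equation}\label{eq:g}
g(\theta)+h_N(\theta+\pi)\ge0\quad\text{for all $N\in\D$ and all $\theta$,}
\qquad\text{and so}\qquad g(\theta)+g(\theta+\pi)\ge0.
\end{equation}
Choose a finite set $\Theta$ of directions that contains every direction in which two support functions agree. We require that $\Theta$ has no antipodal pair and that consecutive directions are less than $\pi$ apart.

A \emph{plan} consists of three directions from $\Theta$ that cut the circle into open arcs of length less than $\pi$, together with a choice of one such arc $I(M)$ for each $M\in\D$. A plan defines the compact convex set
\[
E=\bigcap_{M\in\D}\ \bigcap_{\theta\notin I(M)}\{x\mid \ip{x}{u_\theta}\le h_M(\theta)\}.
\]
We call the plan \emph{bad} if $E$ misses some member. It suffices to find a plan that is not bad.

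\smallskip\noindent\emph{Witnesses.}
Consider a bad plan. By compactness, Helly's theorem, and separation, there are three supporting halfplanes of members with no common point, such that at least two of them occur in the definition of $E$. Let these two belong to $M$ and $M'$, with normals $\varphi\notin I(M)$ and $\varphi'\notin I(M')$. Let the third belong to $N$, with normal $\psi$.

Any two of the halfplanes intersect, so the three normals positively span the plane. Thus, $\gamma=\psi+\pi$ lies inside the shorter arc between $\varphi$ and $\varphi'$, and the first two boundary lines meet outside the third halfplane. Moving their common point slightly and using~\eqref{eq:g}, we get a point $p$, on the boundary of no member, with
\begin{equation}\label{eq:wit}
\ip{p}{u_\varphi}>h_M(\varphi),\qquad
\ip{p}{u_{\varphi'}}>h_{M'}(\varphi'),\qquad
\ip{p}{u_\gamma}<g(\gamma).
\end{equation}
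Fix such a \emph{witness} $(p,\varphi,\varphi',\gamma)$ for each of the finitely many bad plans.

\smallskip\noindent\emph{A family of curves.}
Turn the cylinder $S^1\times\mathbb R$ into a sphere by adding two poles. The \emph{meridian} of $\theta$ is $\{\theta\}\times\mathbb R$. The meridians of $\theta$ and $\theta+\pi$ together with the poles form the \emph{meridian circle} of $\theta$. Let $\Gamma$ consist of
\begin{itemize}
\item the graphs of the functions $h_M$, for $M\in\D$;
\item the graphs of $\theta\mapsto\ip{p}{u_\theta}$, for all witness points $p$;
\item the meridian circles of all directions that occur in $\Theta$ or in a witness.
\end{itemize}
This family satisfies the hypothesis of Lemma~\ref{lem:SH}. Whenever we need a curve through three points, we take one from $\Gamma$ or add one to it.

A curve of $\Gamma$ that separates the poles meets each of the chosen meridians exactly once. We say that its northern side is \emph{above} it. For $\theta\in\Theta$, put $b_\theta=(\theta,g(\theta))$. A curve of $\Gamma$ is \emph{good} if it separates the poles and no $b_\theta$ lies strictly above it.

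\smallskip\noindent\emph{Finding a good curve.}
We construct a good curve through three points $b_\theta$ whose directions cut the circle into arcs shorter than $\pi$. The procedure imitates gift wrapping. Fix $\theta_0\in\Theta$. We maintain a good curve $c$ through points $b_\alpha$ and $b_\beta$, such that the open arc $I=(\alpha,\beta)$ is shorter than $\pi$ and contains $\theta_0+\pi$. Initially, $\alpha$ and $\beta$ are consecutive in $\Theta$, and $c$ is the graph of the support function that equals $g$ on $I$.

Let $J$ be the open arc complementary to $I$. We claim that there is a good curve through $b_\alpha$, $b_\beta$, and some $b_\theta$ with $\theta\in J$. Assume that $c$ is not such a curve, and take a curve $c'$ through $b_\alpha$, $b_\beta$, and $b_{\theta_0}$.

The meridian circle through each of these three points separates the other two. So $c'$ crosses it at that point, once on the arc between the other two points, and nowhere else. Hence, each of the three arcs of $c'$ avoids, in its interior, the meridian circles through its endpoints. It therefore stays in the smaller sector between the two meridians. This shows that $c'$ separates the poles.

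The curves $c$ and $c'$ cross at $b_\alpha$ and $b_\beta$ and have no other common point. Since $b_{\theta_0}$ is strictly below $c$, the curve $c'$ is below $c$ over $J$ and above $c$ over $I$.

Suppose some $b_\theta$ is strictly above $c'$. Then $\theta\in J$, and $b_\theta$ lies in the lune between $c$ and $c'$ over $J$. A curve $c''$ through $b_\alpha$, $b_\beta$, and $b_\theta$ crosses both $c$ and $c'$ at $b_\alpha$ and $b_\beta$, and meets them nowhere else. So it consists of an arc in this lune and an arc in the opposite lune, over $I$. Thus, $c''$ also separates the poles, is below $c$ over $J$ and above $c$ over $I$, and has fewer of our points strictly above it than $c'$. Repeating this with $c''$ in place of $c'$ proves the claim.

If the directions $\alpha,\beta,\theta$ from the claim leave no arc longer than $\pi$, we stop. Otherwise, the complement of the long arc is shorter than $\pi$ and properly contains $I$, and we continue with it. As $\Theta$ is finite, the process ends. Let $c$ be the final curve, and call its three directions the \emph{pins}.

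\smallskip\noindent\emph{The resulting plan.}
At each pin, the graph of every $h_M$ is on or above $c$. The part of this graph strictly below $c$ is connected or empty, so it lies over one of the three arcs between the pins. Let $I(M)$ be such an arc. This defines a plan.

No point of the graph of $g$ lies strictly above $c$. To see this, consider two consecutive directions of $\Theta$, between which $g=h_M$, say. The endpoints of this piece of the graph are on or below $c$. If the piece rose above $c$, it would contain both crossings of $c$ with the graph of $h_M$. The rest of that graph would then be strictly below $c$. This is impossible, since one of the pins lies outside the piece.

Finally, suppose that our plan is bad, and let $(p,\varphi,\varphi',\gamma)$ be its witness. By~\eqref{eq:wit}, the graph of $\theta\mapsto\ip{p}{u_\theta}$ is strictly above $c$ at $\varphi$ and $\varphi'$, and strictly below $c$ at $\gamma$. So both of its crossings with $c$ occur over the shorter arc between $\varphi$ and $\varphi'$. In particular, it is strictly above $c$ at $\varphi+\pi$. Therefore,
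\[
0=\ip{p}{u_\varphi}+\ip{p}{u_{\varphi+\pi}}>g(\varphi)+g(\varphi+\pi),
\]
which contradicts~\eqref{eq:g}.
\end{proof}

\section{Existence of Nine Stabbing Points}

\begin{theorem}\label{thm:nine}
Every finite family of pairwise intersecting convex pseudo-disks in the plane can be stabbed by nine points.
\end{theorem}
\begin{proof}
Take the set $E$ and the three arcs from Lemma~\ref{lem:core}. Assign each member $M$ to an arc outside which $h_M\ge h_E$. By Lemma~\ref{lem:wedge}, three points stab the members assigned to any one arc.
\end{proof}

\begin{corollary}
For every planar convex body $K$, nine points stab any finite family of pairwise intersecting positive homothets of $K$.
\end{corollary}
\begin{proof}
Replace $K$ by a slightly larger body that is smooth and strictly convex. Then enlarge the homothets by tiny generic factors. The resulting sets are convex pseudo-disks. If the changes are small enough, the same subfamilies have a common point as before. So the stabbing number is unchanged, and Theorem~\ref{thm:nine} applies.
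\end{proof}

\paragraph{Remark.} The three classes in the proof are stabbed independently. A better bound would follow if one could make them share points.

\section{Algorithmic Considerations}

In this section, the pseudo-disks need not be convex or pairwise intersecting. We use the following result.

\begin{lemma}[Bonamy et al.~\cite{Bonamy}]\label{lem:bonamy}
Fix an integer $d$ and $\beta>0$. Let $H$ be a graph on $n$ vertices such that
(i) no induced subgraph of $H$ is a disjoint union of two odd cycles;
(ii) the neighborhoods of $H$ have VC-dimension at most $d$; and
(iii) $H$ has an independent set of size at least $\beta n$.
Then a $(1-\eps)$-approximate maximum independent set of $H$ can be found with high probability in time $2^{\tilde O(1/\eps^3)}n^{O(1)}$, and deterministically in time $n^{\tilde O(1/\eps^3)}$.
\end{lemma}

For complements of disk graphs, condition (i) is proved in~\cite{Bonamy} by a parity argument on the segments between the centers. We use winding numbers on the boundaries instead.

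\begin{lemma}\label{lem:odd}
The complement of a pseudo-disk graph satisfies condition (i).
\end{lemma}
\begin{proof}
Suppose not. Then there are cyclic sequences of pseudo-disks $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$, with $m$ and $n$ odd, such that consecutive members of each sequence are disjoint and every $X_i$ meets every $Y_j$. No $X_i$ is contained in a $Y_j$, since it would then miss $Y_{j+1}$. By symmetry, no $Y_j$ is contained in an $X_i$. Hence, each $Y_j\cap\partial X_i$ is a single arc.

For $X=X_i$, choose points $y_j\in Y_j\cap\partial X$. Walk counterclockwise along $\partial X$ from $y_1$ to $y_2$, then on to $y_3$, and so on, until the walk returns from $y_n$ to $y_1$. Let $w(X)$ be the number of full turns. Since the arcs are connected and consecutive arcs are disjoint, this integer does not depend on the chosen points.

Let $X'=X_{i+1}$. On the sphere, the region between $X$ and $X'$ is an annulus. Each $Y_j$ contains a simple path $\gamma_j$ across this annulus, and consecutive paths are disjoint. Pass to the universal cover, a horizontal strip. We orient it so that moving to the right is counterclockwise on $\partial X$, and hence clockwise on $\partial X'$.

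Start at a lift of $\gamma_1$, go to the next lift of $\gamma_2$ on its right, then to the next lift of $\gamma_3$, and so on. After $n$ steps, we reach the initial lift shifted by $k$ periods, for some $k$. Following the endpoints on $\partial X$ gives $w(X)=k$. Following the endpoints on $\partial X'$ shows that the \emph{clockwise} walk on $\partial X'$ makes $k$ turns. In each of the $n$ steps, the clockwise and the counterclockwise walk add up to one turn. Thus, $w(X')=n-k$.

We conclude that $w(X_i)+w(X_{i+1})=n$ for all $i$. As $m$ is odd, this forces $w(X_i)=n/2$, which is not an integer.
\end{proof}

\begin{theorem}\label{thm:eptas}
Given the intersection graph $G$ of $n$ pseudo-disks, without a representation, we can find a $(1-\eps)$-approximate maximum clique with high probability in time $2^{\tilde O(1/\eps^3)}n^{O(1)}$, and deterministically in time $n^{\tilde O(1/\eps^3)}$.
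\end{theorem}
\begin{proof}
The reduction follows~\cite{Bonamy}. Let $\omega$ be the clique number of $G$, so that no point lies in more than $\omega$ pseudo-disks. The boundary of the union of $k$ pseudo-disks has $O(k)$ vertices~\cite{KLPS}. By the Clarkson--Shor bound~\cite{CS}, any $k$ of our pseudo-disks therefore have $O(\omega k)$ boundary crossings. They also form at most $\omega k$ nested pairs. So every induced subgraph of $G$ has a vertex of degree at most $C\omega$, for an absolute constant $C$.

Repeatedly delete a vertex $v$ of minimum degree, and let $G_v$ be the graph induced by its closed neighborhood just before the deletion. Some $G_v$ contains a maximum clique of $G$. Its complement satisfies (iii) with $\beta=1/(C+1)$, and it satisfies (i) by Lemma~\ref{lem:odd}. It also satisfies (ii), because the closed neighborhoods in a pseudo-disk graph have VC-dimension at most four~\cite{ADEP}.

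We run the algorithm of Lemma~\ref{lem:bonamy} on the complement of every $G_v$, stopping it when the time bound is exceeded, and return the largest clique found.
\end{proof}

\section{A Lower Bound}

We now construct 21 pairwise intersecting convex pseudo-disks that need five stabbing points. Eighteen of them are perturbations of three mutually touching polygons. Perturbing touching sets in this way goes back to the examples for disks in~\cite{Grunbaum,Five}. The other three sets lie in the hole between the polygons. They use up two stabbing points, and we arrange that these points are of little help for the eighteen. Indices of triangles, marks, and groups are taken modulo~3.

\paragraph{The base picture.}
Take an equilateral triangle $v_0v_1v_2$ with side length~1. On the side $v_jv_{j+1}$, place a mark $e_j$ at distance $1/4$ from $v_j$, and a mark $s_j$ at distance $1/4$ from $v_{j+1}$. Let
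\[
T_j=\conv\{s_{j-1},s_j,e_{j+1}\}.
\]
On $T_j$, the barycentric coordinate of $v_{j+2}$ is at most $1/4$, so the three triangles have no common point. The triangles $T_j$ and $T_{j+1}$ share the vertex $s_j$, where the angle of $T_{j+1}$ lies strictly inside the angle of $T_j$. Apart from this vertex, their boundaries meet in two crossings on the edge $s_{j-1}e_{j+1}$.

Now bend each side $v_jv_{j+1}$ slightly into the triangle at its midpoint, carrying the marks along, and let $w_j$ be the new vertex. Let $\sigma_j$ be the segment of length~2 that starts at $v_j$ and continues the angle bisector to the outside. It has a coordinate $x\in[-1,1]$, with $x=-1$ at $v_j$.

Let $B_j$ be a convex heptagon with consecutive edges $\sigma_j$, $v_jw_j$, $w_jv_{j+1}$, $\sigma_{j+1}$, followed by three \emph{far} edges, of which the first and the last are perpendicular to $v_jv_{j+1}$. Then $B_j\cap B_{j+1}=\sigma_{j+1}$, and the angles of $B_j$ at the endpoints of $\sigma_j$ and $\sigma_{j+1}$ are obtuse.

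At each mark $q$, place a disk $\Delta(q)$ of small radius $\rho$ that touches the heptagon from the outside. Let $E_i^0$ be the convex hull of the disks at the three vertices of $T_i$. If the bend and $\rho$ are small, then $E_i^0$ touches each $B_j$ at one mark, and the line of that edge meets $E_i^0$ nowhere else.

\paragraph{The 21 sets.}
\emph{Group $j$} consists of six convex polygons $D_1,D_2,D_3,P_4,P_5,Q$. Each of them is obtained from $B_j$ by pushing every edge outwards by $\delta$ times the \emph{offset} in the following table, where $\delta\ll\rho$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 &\sigma_j&v_jw_j&w_jv_{j+1}&\sigma_{j+1}&\text{far edges}\\\hline
D_l\ (l=1,2,3)&2-8|x|-\frac{l}{100}&lt&lt&-\frac{l}{100}&-\frac{l}{100}\\
P_l\ (l=4,5)&2-8|x|+\frac{6-l}{100}&10-l&lt&16x-8+\frac{6-l}{100}&\frac{6-l}{100}\\
Q&-4x-3&10&10&0&0
\end{array}
\]
Here $t$ is the signed distance from the mark $q$ on the edge, positive towards $w_j$. The entry $lt$ stands for the nearby \emph{tangent} of $\Delta(q)$ with slope $\delta l$, whose offset is $lt+O(\delta)$. All offsets are concave, so the polygons are convex.

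Finally, we obtain $E_j$ from $E_j^0$ by increasing the radius of $\Delta(s_j)$ by $2\eta$ and the radii of its two other disks by $\eta$. Here $\eta>0$ is chosen last and is sufficiently small.

\begin{lemma}\label{lem:props}
The 21 sets are pairwise intersecting convex pseudo-disks with the following properties.
\begin{enumerate}
\item[(a)] No point lies in all three sets $E_i$, and no point lies in members of all three groups.
\item[(b)] A point of $E_i$ lies in members of at most one group $j$, and only if it is near the mark of $E_i$ on $B_j$. It lies in at most one set of type $D$. If this mark is $s_j$, it also lies in at most one set of type $P$.
\item[(c)] A common point of a $D$ and a $P$ from group $j$ lies in no $D$ and no $P$ from group $j+1$.
\item[(d)] A common point of a $D$ and the $Q$ from group $j+1$ lies in no $D$ and not in the $Q$ from group $j$.
\end{enumerate}
\end{lemma}
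\begin{proof}
Two members of group $j$ clearly intersect. For small $\delta$, their boundaries cross exactly where the difference of their offsets changes sign as we go around $B_j$, either along an edge or at a vertex. In each case, the difference is negative on a single arc:
\begin{itemize}
\item for $D_l-D_{l'}$ with $l<l'$, from $e_j$ to $s_j$;
\item for $P_4-P_5$, from $w_j$ to $s_j$;
\item for $P-D$, from $s_j$ to the point $x\approx1/2$ of $\sigma_{j+1}$;
\item for $Q-D$, on $\sigma_j$ from $x\approx-5/12$ to $x=1$;
\item for $Q-P$, from $x\approx1/2$ on $\sigma_{j+1}$, along the far edges, to $x\approx-5/12$ on $\sigma_j$.
\end{itemize}
So there are exactly two crossings.

A member of group $j$ and a member of group $j+1$ can only meet within distance $O(\delta)$ of $\sigma_{j+1}$. By the obtuse angles, their boundaries there are graphs of a concave and a convex function. Thus, if the sets overlap, their boundaries cross exactly twice. Up to errors of at most $0.03$, their offsets on $\sigma_{j+1}$ are
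\[
a\in\{0,\ 16x-8\}\qquad\text{and}\qquad b\in\{2-8|x|,\ -4x-3\},
\]
and the sets overlap where $a+b>0$. For $a=0$, the two sums are at least $1$ at $x=0$ and at $x=-1$, respectively. For $a=16x-8$, both sums are at least $1$ at $x=1$. So all these pairs intersect. Properties (c) and (d) follow from the inequalities
\[
\min\{0,16x-8\}+2-8|x|\le-2
\qquad\text{and}\qquad
\min\{2-8|x|,-4x-3\}\le-\tfrac43.
\]

Each member of group $j$ touches or cuts the disk of $E_i^0$ at $B_j$. Hence, one of its edges cuts a small cap from $E_i$, and there is no other intersection. The tangents given by the entries $lt$ support $E_i^0$ at pairwise distinct points. This proves (b) for $E_i^0$, and by compactness also for $E_i$ if $\eta$ is small.

Near $s_j$, the set $E_{j+1}$ lies in the interior of $E_j$. So their boundaries cross only at the two places inherited from $T_j$ and $T_{j+1}$. Property (a) is inherited from the triangles $T_i$ and the heptagons $B_j$.
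\end{proof}

\begin{theorem}\label{thm:five}
There are 21 pairwise intersecting convex pseudo-disks that no four points can stab.
\end{theorem}
\begin{proof}
We first show that two points $z,z'$ cannot stab either of the following subfamilies.

\emph{(A) One $D$ and one $P$ from each group.} By (a), at most one of the three pairs is met by both points. So each of two pairs, say those from groups $j$ and $j+1$, has one of the points in both of its sets. By (c), these points are different, say $z$ for group $j$ and $z'$ for group $j+1$. Again by (c), $z'$ misses the pair from group $j+2$. So $z$ lies in both sets of that pair and also in the pair from group $j$, contrary to (c).

\emph{(B) One $D$ from group $j$, and one $D$, one $P$, and the $Q$ from each of the other groups.} Let $z$ stab the set from group $j$. By (a), $z$ misses one of the other two groups entirely. Suppose it misses group $j+2$. By (d), it also misses the $D$ or the $Q$ from group $j+1$. So $z'$ lies in that set and in the three sets from group $j+2$, contrary to (d). Now suppose $z$ misses group $j+1$. By (c), it also misses the $D$ or the $P$ from group $j+2$. So $z'$ lies in that set and in the three sets from group $j+1$, contrary to (c).

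Assume now that four points stab all 21 sets. Call a point \emph{weak} if it lies in some $E_i$, and \emph{strong} otherwise. By (a), at least two points are weak.

Suppose that at least three are weak, so that at most one is strong. If every group has a $D$ without a weak point, then a single strong point must meet all three groups, contrary to (a). Otherwise, by (b), three weak points lie in one group and in no other. The fourth point must then stab the two other groups completely, contrary to (c).

Thus, exactly two points are weak. By (b), every group has a $D$ without a weak point. One weak point lies in $E_j\cap E_{j+1}$ for some $j$, so it can meet a group only near $s_j$. The other lies in $E_{j+2}$, so it can meet a group only near $s_{j+1}$, $s_{j+2}$, or $e_j$.

If the second point is near $e_j$, then groups $j+1$ and $j+2$ contain no weak point, and the two strong points must stab a family of type (B). Otherwise, each group is met by at most one weak point, and only near its mark $s$. By (b), each group then has a $P$ without a weak point, and the two strong points must stab a family of type (A). Both cases are impossible.
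\end{proof}

\section{Conclusion}

The largest stabbing number of a finite family of pairwise intersecting convex pseudo-disks lies between five and nine. In particular, no proof of Danzer's theorem can rely only on convexity and on the fact that two circles cross at most twice. The approximation scheme for maximum clique, on the other hand, needs only the second of these properties.

Several questions remain. What is the exact constant? Does the bound of nine hold without convexity? Our example does not consist of homothets, so it is still possible that four points suffice for the homothets of every planar convex body. For centrally symmetric bodies, Gr\"unbaum's bound of seven remains better than ours.

\end{document}
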